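\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\one}{\mathbf 1}
\newcommand{\FLCA}{\mathrm{FLCA}}
\newcommand{\DF}{\mathbf D^b(\mathrm{FLCA})}
\newcommand{\ot}{\underline{\otimes}^{\mathbb L}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
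\newcommand{\Fib}{\mathrm{Fib}}

\title[Pontryagin duality in all Tate twists]
{Pontryagin duality in all Tate twists for varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach complexes of locally compact abelian groups to varieties over a $p$-adic field, for every Tate twist and every locally compact coefficient group of finite ranks. We prove that they satisfy the Pontryagin duality conjectured by Geisser and Morin. Neither a regular model nor a finiteness conjecture is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\Q_p$, with ring of integers $\OK$ and residue field $k$, and let $X$ be a smooth proper $K$-scheme of pure dimension $d-1$. By Poincar\'e duality and local Tate duality, the finite groups $H^i_{et}(X,\Z/m(n))$ and $H^{2d-i}_{et}(X,\Z/m(d-n))$ are dual to each other. Geisser and Morin \cite[\S6]{GM} conjectured that this comes from a Pontryagin duality. Write $\FLCA$ for the category of locally compact abelian groups of finite ranks \cite{HS}, $\ot$ for the tensor product of $\DF$, and $(-)^D$ for the Pontryagin dual. The conjecture predicts complexes $R\Gamma_{ar}(X,A(n))\in\DF$, for all $n\in\Z$ and $A\in\FLCA$, which compute \'etale cohomology for $A=\Z/m$ and satisfy
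\begin{equation}\label{conj}
R\Gamma_{ar}(X,A^D(n))\simeq R\Gamma_{ar}(X,A(d-n))^D[-2d].
\end{equation}

Their main result \cite[Theorem 1.2]{GM} is the case $A=\Z$, $n\in\{0,d\}$, when $X$ has a regular proper flat model $\X$ subject to the following condition.

\begin{hyp}\label{hyp}
Either $d\le2$, or the reduced special fiber of $\X$ has simple normal crossings and the Weil-\'etale homology complex $R\Gamma_W(\X_s,\Z^c(0))$ is perfect.
\end{hyp}

The perfectness required here would follow from Parshin's conjecture. Their theorem is applied to class field theory in \cite{GM2}. Related dualities were obtained by Karpuk for curves \cite{Ka}, and by Artusa for the Weil group of $K$ and for $1$-motives \cite{Ar1,Ar2}. We prove \eqref{conj} for all $X$, $n$ and $A$, and we also allow $X$ to be open.

\begin{thm}\label{main}
For every separated $K$-scheme $X$ of finite type, every $n\in\Z$ and every $A\in\FLCA$, there are complexes $R\Gamma_{ar}(X,A(n))$ and $R\Gamma_{ar,c}(X,A(n))$ in $\DF$, equal if $X$ is proper. They depend functorially on $A$ and on the \'etale motive of $X$ (resp.\ its motive with compact support), they carry cup products, and they have the following properties.

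a) For $A=\Z/m$, $\Z_\ell$ or $\Q_\ell$, including $\ell=p$, they compute \'etale cohomology. For $A=\R$ or $\R/\Z$, one has $R\Gamma_{ar}(X,A(n))\simeq R\Gamma_{ar}(X,\Z(n))\ot A$.

b) If $X$ is smooth of pure dimension $d-1$, then the cup product and a trace map $H^{2d}_{ar,c}(X,\R/\Z(d))\to\R/\Z$ induce, for all $n$ and $A$, an equivalence
$$R\Gamma_{ar}(X,A^D(n))\xrightarrow{\ \sim\ }R\uHom\big(R\Gamma_{ar,c}(X,A(d-n)),\R/\Z[-2d]\big).$$

c) If $X$ has a regular proper flat model satisfying Hypothesis \ref{hyp}, and $n\in\{0,d\}$, then $R\Gamma_{ar}(X,\Z(n))$ is equivalent to the complex appearing in \cite[Theorem 1.2]{GM}.
\end{thm}

The individual cohomology objects are not expected to be locally compact groups in every twist \cite[\S6]{GM}. The next statement removes both hypotheses from \cite[Corollary 1.3]{GM} and enlarges its range of twists.

\begin{cor}\label{corgroups}
Let $X$ be smooth and proper of pure dimension $d-1$. If $n\le0$, or $n\ge d$, or $d\le2$, then
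$$H^i_{ar}(X,\R/\Z(n))\times H^{2d-i}_{ar}(X,\Z(d-n))\to\R/\Z$$
is a perfect pairing of locally compact abelian groups for every $i$.
\end{cor}

Geisser and Morin also predict the following comparisons, for $X$ smooth and proper and $\ell\ne p$. Here $R\Gamma_{syn}$ is the syntomic cohomology of \cite{NN,DN}.
\begin{align}
R\Gamma_{ar}(X,\Z(n))\ot\Q_\ell&\xrightarrow{\ \sim\ }R\Gamma_{et}(X,\Q_\ell(n)),\label{cl}\\
R\Gamma_{ar}(X,\Z(n))\ot\Q_p&\xrightarrow{\ \sim\ }R\Gamma_{syn}(X,n),\label{cp}\\
\dim_{\Q_\ell}H^i_{ar}(X,\Q_\ell(n))&=\dim_\R H^i_{ar}(X,\R(n)).\label{cr}
\end{align}
By Tate's conjecture over $k$ we mean the following statement, for all smooth projective $Y/k$ and all $n$: the order of the pole of $\zeta(Y,s)$ at $s=n$ is the rank of the group of codimension $n$ cycles modulo numerical equivalence.

\begin{thm}\label{thmtate}
Statements \eqref{cl}, \eqref{cp} and \eqref{cr} hold if $n\le0$, or $n\ge d$, or $d\le2$. They hold for all smooth proper $X/K$ and all $n$ if and only if Tate's conjecture holds over $k$.
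\end{thm}

A proof of Tate's conjecture has been announced in \cite{Su}; we have not verified it and do not use it. Two parts of the program of \cite{GM} are not carried out here. We do not extend the theory to schemes over $\OK$. For $0<n<d$, we do not compare it with the conditional definition of \cite[\S4.2]{GM}, which uses Bloch's complex on a model.

Here is the idea of the construction. We replace the special fiber of a model by the motive $i^*j_*h(X)$ over $k$, which depends only on $X$. Over $k$, adelic cohomology and cycles modulo numerical equivalence both satisfy duality, but without Tate's conjecture one cannot identify them. We link them by a self-dual correspondence instead. On a Chow motive it consists of the span of the cycle classes in degree $0$, and of the classes orthogonal to all numerically trivial cycles in degree $1$. Syntomic cohomology is a second self-dual correspondence, between the cohomology over $k$ and the cohomology over $K$. We glue \'etale cohomology to numerical cycles along the composite of the two.

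Gluing along self-orthogonal conditions is modeled on Nekov\'a\v r's Selmer complexes \cite{Ne}. Milne and Ramachandran \cite{MR} glue rational motives to adelic lattices, and Flach and Morin \cite{FM} build one half of rational Weil-\'etale cohomology as the dual of the other half. Our treatment of the prime $p$ rests on the motivic approach to Hyodo--Kato cohomology of \cite{DN,BKV,BGV}.

\subsection*{Conventions}
We work with $\infty$-categories, and monoidal means symmetric monoidal. We set $\A=\Zh\otimes\Q=\A^p\times\Q_p$. A subscript $\A$ denotes extension of scalars, and $(-)^*$ is the linear dual of a perfect complex. For an $\A$-module $V$ we put $V_\ell=V\otimes_\A\Q_\ell$.

\section{Locally compact abelian groups}

This section produces complexes of locally compact groups from linear algebra over $\Zh$, $\A$ and $\Q$, and reduces their Pontryagin duality to an algebraic condition.

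\subsection{Gluing data}

A \emph{span} is a diagram $B\leftarrow S\to C$ of perfect complexes of $\A$-modules. A \emph{pairing} of $B'\leftarrow S'\to C'$ with $B\leftarrow S\to C$ is a map from their termwise tensor product to the constant span $\A$. It gives a commutative square
$$\begin{CD}S'@>>>C^*\\@VVV@VVV\\B^*@>>>S^*.\end{CD}$$
We call the pairing \emph{perfect} if this square is cartesian and the maps $B'\to B^*$ and $C'\to C^*$ are equivalences.

\begin{lem}\label{compose}
Suppose that $B'\leftarrow S'\to C'$ is perfectly paired with $B\leftarrow S\to C$, and $C'\leftarrow T'\to L'$ with $C\leftarrow T\to L$, by the same pairing on $C'\otimes C$. Then the induced pairing of $B'\leftarrow S'\times_{C'}T'\to L'$ with $B\leftarrow S\times_CT\to L$ is perfect.
\end{lem}

\begin{proof}
The four small squares of the diagram
$$\begin{CD}
S'\times_{C'}T'@>>>T'@>>>L^*\\
@VVV@VVV@VVV\\
S'@>>>C'\simeq C^*@>>>T^*\\
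@VVV@VVV@VVV\\
B^*@>>>S^*@>>>(S\times_CT)^*
\end{CD}$$
are cartesian. Hence so is the outer one.
\end{proof}

\begin{defn}
A \emph{gluing datum} $\D=(E,S,L)$ consists of a perfect complex $E$ over $\Zh$, a perfect complex $L$ over $\Q$, and a span $E_\A\leftarrow S\to L_\A$. Its \emph{dual} is
$$\D^*=(E^*,\ E^*_\A\times_{S^*}L^*_\A,\ L^*).$$
\end{defn}

Gluing data form a stable monoidal category under the termwise tensor product. The unit is $\one=(\Zh,\A,\Q)$, and $\D^*$ is the internal Hom from $\D$ to $\one$. A map $\D'\otimes\D\to\one$ therefore induces an equivalence $\D'\simeq\D^*$ as soon as it is perfect on $E'\otimes E$ and on the two spans.

\subsection{Coefficients}

Let $\mathbf D$ be the derived category of $\kappa$-condensed abelian groups, for a fixed uncountable strong limit cardinal $\kappa$. We use the following facts from \cite[Lectures IV--VI]{Sc} and \cite[\S2.2]{GM}.
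\begin{itemize}
\item The functor $\DF\to\mathbf D$ is fully faithful, and $A^D=R\uHom(A,\R/\Z)$ in $\mathbf D$.
\item One has $R\uHom(\Zh,\Q)=R\uHom(\Zh,\R)=0$.
\item Derived solidification $(-)^\blacksquare$ is a monoidal localization. It kills $\R$ and fixes discrete and profinite groups, and $(\Zh\otimes\Zh)^\blacksquare=\Zh$.
\end{itemize}
The subcategory $\DF$ is thick, since it has a bounded $t$-structure.

A locally compact abelian group is called \emph{topological torsion} if it is an extension of a discrete torsion group by a profinite group. By \cite[\S2]{HS}, every object of $\FLCA$ has a filtration whose graded pieces, all of finite ranks, are a compact connected group, a real vector space, a topological torsion group and a discrete torsion-free group. The last is an extension of a torsion group by some $\Z^r$, and the first is dual to such a group. Thus $\DF$ is generated, as a stable category, by $\R$, $\Q$ and the topological torsion groups of finite ranks. By duality, one may replace $\Q$ by $\Q^D$ in this list.

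Put $\sigma A=(A\otimes\Zh)^\blacksquare$. Let $\lambda$ be the localization of $\mathbf D$ which kills the localizing tensor ideal generated by $\Zh$; its local objects are the $A$ with $R\uHom(\Zh,A)=0$. Both $\sigma$ and $\lambda$ are exact lax monoidal endofunctors of $\mathbf D$, and both receive a monoidal transformation from the identity. A topological torsion group is a solid $\Zh$-module. Hence
\begin{equation}\label{table}
\begin{array}{c|cccc}
A&\text{topological torsion}&\R&\Q&\Z\\\hline
\sigma A&A&0&\A&\Zh\\
\lambda A&0&\R&\Q&\Q
\end{array}
\end{equation}
The exact sequence $0\to\Q\to\A\times\R\to\Q^D\to0$ also gives $\sigma(\Q^D)=0$. For any $A$, the objects $\sigma A$, $\sigma\lambda A$ and $\lambda A$ are modules over $\Zh$, $\A$ and $\Q$ respectively.

\begin{defn}
For a gluing datum $\D=(E,S,L)$ and $A\in\mathbf D$, let $\D(A)$ be the limit of the diagram
$$E\otimes_{\Zh}\sigma A\to E\otimes_{\Zh}\sigma\lambda A\leftarrow S\otimes_\A\sigma\lambda A\to L\otimes_\Q\sigma\lambda A\leftarrow L\otimes_\Q\lambda A.$$
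\end{defn}

This construction is exact in each variable and lax monoidal in the pair $(\D,A)$. By \eqref{table},
\begin{equation}\label{values}
\D(\Z)=E\times_{E_\A}S\times_{L_\A}L,\qquad\D(\Q)=S\times_{L_\A}L,\qquad\D(\R)=L\otimes_\Q\R,
\end{equation}
where $E$ is profinite, $L$ is discrete, and complexes over $\A$ have the adelic topology. If $A$ is topological torsion, then $\D(A)=E\otimes_{\Zh}A$. Checking on generators, we see that for $A\in\DF$ the object $\D(A)$ lies in $\DF$ and the natural map $A\to\one(A)$ is an equivalence.

\begin{lem}\label{tensor}
We have $\D(\Z)\ot A\simeq\D(A)$ for $A=\R$ and $A=\R/\Z$. For every prime $\ell$, we have $\D(\Z)\ot\Q_\ell\simeq S_\ell$.
\end{lem}

\begin{proof}
The functor $-\ot\R$ kills $\Zh$ and $\A$, and sends $\Q$ to $\R$. This gives the case $A=\R$, and the case $A=\R/\Z$ follows by exactness. The functor $-\ot\Q_\ell$ sends each of $\Zh$, $\A$, $\Q$ and $\Q_\ell$ to $\Q_\ell$. So it inverts $E\to E_\A$ and $L\to L_\A$, and it sends $S$ to $S_\ell$.
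\end{proof}

\subsection{Duality}

\begin{prop}\label{topdual}
For every gluing datum $\D$ and every $A\in\DF$, the pairing
$$\D^*(A^D)\otimes\D(A)\to\one(\R/\Z)\simeq\R/\Z$$
induces an equivalence $\D^*(A^D)\xrightarrow{\sim}\D(A)^D$.
\end{prop}

\begin{proof}
The map is natural, and both sides are exact in $\D$ and in $A$. Put $\mathbf a=(\Zh,0,0)$ and $\mathbf b=(0,0,\Q)$. The fiber sequences $(E,0,L)\to\D\to(0,S,0)$ show that $\mathbf a$, $\mathbf b$ and $\one$ generate the gluing data as a thick subcategory. For $\D=\one$ the map is the identity of $A^D$.

We have $\mathbf a^*=(\Zh,\A,0)$ and $\mathbf b^*=(0,\A,\Q)$. These are the cofibers of $\mathbf b\to\one$ and of $\mathbf a\to\one$, respectively. So for $\mathbf a$ and $\mathbf b$ we must consider maps
$$\sigma(A^D)\to\Fib(A\to\lambda A)^D,\qquad\lambda(A^D)\to\Fib(A\to\sigma A)^D.$$
By naturality, both commute with the canonical maps from $A^D$. We now use \eqref{table}. The first map is the identity of $A^D$ when $A$ is topological torsion, and both of its sides vanish for $A=\R,\Q$. The second map is the identity of $A^D$ for $A=\R,\Q^D$, and both of its sides vanish when $A$ is topological torsion. In each case these groups generate $\DF$.
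\end{proof}

\section{Duality for motives over finite fields}

We construct the self-dual correspondence between adelic cohomology and numerical cycles over $k$. We then show that both of its maps are equivalences exactly when Tate's conjecture holds.

\subsection{Notation}\label{notmot}

For $B=k$, $\OK$ or $K$, let $\M(B,\Z)$ be the category of constructible $h$-motives of \cite{CD}. Its rational version $\M(B)$ is the idempotent completion of $\M(B,\Z)\otimes\Q$. We write $R\Gamma(B,M)=R\Hom(\one,M)$. From \cite{CD} we use the six operations, absolute purity, and the fact that $\one$ is a dualizing object over $\OK$. We also use rigidity, which identifies $M/m$ with a bounded constructible complex of \'etale sheaves when $m$ is invertible on $B$.

For a variety $Y$ over a field, with structure map $f$, put $h(Y)=f_*\one$ and $h_c(Y)=f_!\one$. By the theorems of Hironaka and de Jong \cite{dJ}, the categories $\M(K,\Z)$ and $\M(k)$ are generated as thick subcategories by the $h(Y)(n)$ with $Y$ smooth and projective. In particular each of their objects $M$ has a dual $M^\vee$. More precisely, if $U/k$ is smooth or proper, then $h(U)\in\M(k)$ lies in the thick subcategory generated by such $h(Y)$ with $\dim Y\le\dim U$.

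Let $\mathcal H\subset\M(k)$ be the full subcategory of retracts of finite sums of objects $h(Y)(n)[2n]$, with $Y$ smooth and projective. It is the heart of the Chow weight structure \cite{Bo}, and its homotopy category is that of Chow motives. The category $\mathrm{Ind}\,\M(k)$ is that of additive presheaves of spectra on $\mathcal H$, with Day convolution. Consequently, for a commutative ring $\Lambda$:
\begin{itemize}
\item[(W)] Restriction is an equivalence from exact lax monoidal functors $\M(k)\to\mathbf D(\Lambda)$ to additive lax monoidal functors $\mathcal H\to\mathbf D(\Lambda)$.
\end{itemize}
See \cite{Ao} and \cite[\S3]{BGV}.

\subsection{Adelic cohomology}\label{adelic}

For $P\in\M(k,\Z)$, the complex $\lim_{p\nmid m}R\Gamma(\bar k,P/m)$ is perfect over $\prod_{\ell\ne p}\Z_\ell$. Indeed, it is a product of perfect complexes over the rings $\Z_\ell$. Choosing minimal free representatives, we see that it suffices to bound the amplitude and the total dimension of $H^*(\bar k,P/\ell)$ independently of $\ell$. The motives with such a bound form a thick subcategory, which contains the motives killed by an integer. It also contains $h(Y)(n)$ for $Y$ smooth and projective, because the Betti numbers of $Y$ do not depend on $\ell$ and $H^*(Y_{\bar k},\Z_\ell)$ is torsion-free for almost all $\ell$ \cite{Ga}. Hence it is all of $\M(k,\Z)$.

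Tensoring with $\Q$, we get a monoidal functor $\rho^p$ from $\M(k)$ to perfect complexes over $\A^p$ with an automorphism, the geometric Frobenius. Let $K_0=W(k)[1/p]$. Rigid cohomology gives a monoidal functor $\rho_p$ from $\M(k)$ to the bounded derived category $\mathbf D_\varphi$ of isocrystals over $k$; see \cite[\S4]{BGV}. We regard $\rho(P)=\rho^p(P)\times\rho_p(P)$ as a perfect complex over $\A$, with an automorphism $\varphi$ which is the crystalline Frobenius on the second factor. Set
$$C(P)=\rho(P)^{h\Z}=\Fib(\varphi-1\colon\rho(P)\to\rho(P)).$$
This is an exact lax monoidal functor. Its $\A^p$-part is $\Q\otimes\lim_{p\nmid m}R\Gamma(k,P/m)$ for $P\in\M(k,\Z)$, and its $p$-part is $R\Hom_{\mathbf D_\varphi}(\one,\rho_pP)$.

For $P\in\mathcal H$, let $V(P)\subset H^0(\rho P)$ be the generalized eigenspace of $\varphi$ for the eigenvalue $1$. The functor $V$ is lax monoidal, and $V(\one)=\A$.

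\begin{lem}\label{lemV}
For $P\in\mathcal H$, the $\A$-module $V(P)$ is finitely generated projective, and the pairing $V(P)\times V(P^\vee)\to\A$ is perfect. On $\mathcal H$, the lax monoidal functor $C$ is equivalent to
$$P\longmapsto\big[V(P)\xrightarrow{-\log\varphi}V(P)\,dx\big],$$
where $dx$ has degree $1$ and square zero.
\end{lem}

\begin{proof}
The modules $H^i(\rho P)$ are finitely generated projective by \cite{Ga}. By Deligne's theorem and \cite{KM}, the action of $\varphi$ on $H^i(\rho P)$ is killed by a nonzero polynomial in $\Q[t]$, which can be chosen not to vanish at $1$ if $i\ne0$. So $V(P)$ is a direct summand of $H^0(\rho P)$. Moreover $\varphi-1$ is invertible on the complementary summand, and on $H^i(\rho P)$ for $i\neq0$.

The modules $H^0(\rho P)$ and $H^0(\rho P^\vee)$ are in perfect $\varphi$-invariant duality over $\A$, provided that at $p$ we compose with $\mathrm{Tr}_{K_0/\Q_p}$. This duality stays perfect on the generalized eigenspaces for $1$. There the $K_0$-valued pairing already has values in $\Q_p$, so the trace only multiplies it by $[K_0:\Q_p]$. This proves the first assertion.

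The monoidal transformations
$$\rho\leftarrow\tau^{\le0}\rho\to H^0\rho\leftarrow V\to V\otimes_\Q\Omega^\bullet_{\Q[x]}$$
induce equivalences on homotopy fixed points, where $\varphi$ acts on $\Q[x]$ by $x\mapsto x+1$. On both terms of the last complex $\varphi-1$ is surjective, so its homotopy fixed points are its ordinary fixed points. These are the elements $\varphi^{-x}v$ and $\varphi^{-x}v\,dx$ with $v\in V(P)$, where $\varphi^{-x}=\exp(-x\log\varphi)$. They form the stated complex, compatibly with products.
\end{proof}

\subsection{Numerical cycles}\label{numerical}

Fix a generator $e\in\A^\times dx$ of $H^1C(\one)$; it will be specified in Section \ref{defsection}. For $P\in\mathcal H$, we call the elements of $\Hom(\one,P)$ cycles. Each has a $\varphi$-invariant class in $V(P)$. Let $\Num(P)$ be the space of cycles modulo numerical equivalence. It is a finite-dimensional $\Q$-vector space, dual to $\Num(P^\vee)$.

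\begin{defn}
Let $Z(P)\subset V(P)$ consist of the elements whose $\ell$-component lies in the $\Q_\ell$-span of the cycle classes, for every prime $\ell$. Let $Z'(P)\subset V(P)$ consist of the elements orthogonal to all numerically trivial cycles on $P^\vee$. Define
$$c\colon Z'(P)\to\Hom(\Num(P^\vee),\A)=\Num(P)_\A$$
by pairing with cycles on $P^\vee$.
\end{defn}

We have $Z(P)\subset Z'(P)$, and $c$ sends the class of a cycle to its numerical class.

\begin{lem}\label{lemZ}
a) The modules $Z(P)$ and $Z'(P)$ are direct summands of $V(P)$.

b) We have $Z(P)\cdot Z(P')\subset Z(P\otimes P')$ and $Z(P)\cdot Z'(P')\subset Z'(P\otimes P')$. For $z\in Z(P)$ and $v\in Z'(P')$, we have $c(zv)=c(z)c(v)$.

c) The sequence
\begin{equation}\label{seqZ}
0\to Z'(P)\xrightarrow{(1,c)}V(P)\oplus\Num(P)_\A\to Z(P^\vee)^*\to0
\end{equation}
is split exact, where $(v,a)$ is sent to $z\mapsto\langle v,z\rangle-\langle a,c(z)\rangle$.
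\end{lem}

\begin{proof}
a) Embed $V(P)$ as a summand of $\A^r$. Each of the two submodules has the form $\A^r\cap\prod_\ell U_\ell$, for subspaces $U_\ell\subset\Q_\ell^r$. Choose projectors of $\Z_\ell^r$ onto the saturated submodules $U_\ell\cap\Z_\ell^r$. Their product is an adelic projector onto the given submodule.

b) We may argue one prime at a time, and by linearity we may assume that $z$ is a cycle. The first inclusion is then clear. Let $w$ be a cycle on $P^\vee\otimes P'^\vee$. Its contraction $w(z)$ is a cycle on $P'^\vee$, which is numerically trivial if $w$ is. The remaining assertions follow from $\langle zv,w\rangle=\langle v,w(z)\rangle$.

c) The map $V(P)\to Z(P^\vee)^*$ is already surjective, by a) and Lemma \ref{lemV}. Arguing one prime at a time, we see that $(v,a)$ is in the kernel if and only if $\langle v,z\rangle=\langle a,c(z)\rangle$ for every cycle $z$ on $P^\vee$. This says exactly that $v\in Z'(P)$ and $a=c(v)$. The sequence splits because its last term is projective.
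\end{proof}

For $P\in\mathcal H$, define complexes in degrees $0$ and $1$, with zero differential, by
$$T(P)=Z(P)\oplus Z'(P)e,\qquad L(P)=\Num(P)\oplus\Num(P)e.$$
Since $\log\varphi$ kills $Z(P)$, the first is a subcomplex of the complex of Lemma \ref{lemV}. Since $e^2=0$, Lemma \ref{lemZ} b) shows that $T$ is lax monoidal and that $c\colon T\to L_\A$ is a monoidal transformation. By (W), we obtain exact lax monoidal functors $T$ and $L$ on all of $\M(k)$, with monoidal transformations
\begin{equation}\label{spank}
C(P)\longleftarrow T(P)\longrightarrow L(P)_\A.
\end{equation}
Their values are perfect complexes, because this is so on $\mathcal H$.

\subsection{Duality}

For $P=\one$, all three terms of \eqref{spank} equal $\A\oplus\A e$. Taking the coefficient of $e$ maps the span of $\one[1]$ to the constant span $\A$.

\begin{thm}\label{dualk}
For every $P\in\M(k)$, the resulting pairing between the spans \eqref{spank} of $P^\vee[1]$ and of $P$ is perfect.
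\end{thm}

\begin{proof}
The motives $P$ with this property form a thick subcategory, so we may assume $P\in\mathcal H$. The pairings on $C$ and on $L$ are then termwise perfect. It remains to show that
$$0\to T(P^\vee)\to C(P^\vee)\oplus L(P^\vee)_\A\to T(P)^*[-1]\to0$$
is an exact sequence of complexes. In degree $1$ it is the sequence \eqref{seqZ} for $P^\vee$. In degree $0$ it is, up to sign, the dual of the sequence \eqref{seqZ} for $P$.
\end{proof}

Let $\mathcal T\subset\M(k)$ be the thick subcategory of those $P$ for which both maps in \eqref{spank} are equivalences. By Theorem \ref{dualk}, if one of the two maps is an equivalence for $P$, then the other is an equivalence for $P^\vee$. The same holds for their $\ell$-components. In particular $\mathcal T$ is stable under duality.

\begin{prop}\label{tatecrit}
Let $Y/k$ be smooth and projective, let $n\in\Z$, and put $P=h(Y)(n)[2n]$. The following are equivalent.
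\begin{enumerate}
\item The order of the pole of $\zeta(Y,s)$ at $s=n$ is $\dim\Num(P)$.
\item $P\in\mathcal T$.
\item For some $\ell$, the $\ell$-components of both maps in \eqref{spank} are equivalences.
\end{enumerate}
These conditions hold if $n\le0$ or $n\ge\dim Y$.
\end{prop}

\begin{proof}
For every $\ell$, the order of the pole is $\dim V(P)_\ell$. For $\ell=p$ this uses Galois descent: the semisimple part of $\varphi$ is a descent datum from $K_0$ to $\Q_p$ on the generalized $1$-eigenspace of $\varphi^{[K_0:\Q_p]}$, and its invariants are $V(P)_p$.

The map $c\colon Z(P)\to\Num(P)_\A$ is always surjective. Under (1), counting dimensions at each prime shows that $Z(P)=Z'(P)=V(P)$ and that $c$ is injective. Then $\log\varphi=0$, and (2) follows. Clearly (2) implies (3).

Under (3), the spaces $Z(P)_\ell\subset Z'(P)_\ell$ both have dimension $\dim\Num(P)$, so they are equal. The first is the kernel of $\log\varphi$ on $V(P)_\ell$, and the second maps isomorphically onto its cokernel. As $\log\varphi$ is nilpotent, it must vanish. So $V(P)_\ell=Z(P)_\ell$, which gives (1). Finally, (1) is elementary for $n\le0$ and for $n\ge\dim Y$.
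\end{proof}

\section{The complexes $R\Gamma_{ar}(X,A(n))$}

We attach a gluing datum to every motive over $K$. The first step is to compare its cohomology with that of a motive over $k$, at all primes including $p$.

\subsection{The nearby motive}

Let $i$ and $j$ be the inclusions of the closed and the generic point of $\mathrm{Spec}(\OK)$. The functor $\chi=i^*j_*$ is exact and lax monoidal, with integral or rational coefficients. Purity gives a fiber sequence
\begin{equation}\label{purity}
\one\to j_*\one\xrightarrow{\ \partial\ }i_*\one(-1)[-1].
\end{equation}
The class $\{\pi\}\in\Hom(\one,\one(1)[1])$ of a uniformizer of $K$ yields $\chi\one\simeq\one\oplus\one(-1)[-1]$.

\begin{lem}\label{dualchi}
For $M\in\M(K)$, the pairing $\chi(M^\vee)\otimes\chi M\to\chi\one\xrightarrow{\partial}\one(-1)[-1]$ is perfect.
\end{lem}

\begin{proof}
We have $\uHom(j_!M^\vee,\one)=j_*M$, so $\uHom(j_*M,\one)=j_!M^\vee$ by biduality. Applying $\uHom(j_*M,-)$ to \eqref{purity} therefore gives a fiber sequence
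$$j_!M^\vee\to j_*M^\vee\to i_*(\chi M)^\vee(-1)[-1].$$
Its second map is adjoint to the product followed by $\partial$. Now apply $i^*$.
\end{proof}

For $M\in\M(K,\Z)$, put $E(M)=\lim_mR\Gamma(K,M/m)$. Since $\OK$ is henselian, the map
$$R\Gamma(K,M/m)=R\Gamma(\OK,j_*M/m)\to R\Gamma(k,\chi M/m)$$
is an equivalence for $p\nmid m$. By Section \ref{adelic} and the finiteness of $H^*(K,M/p)$, the complex $E(M)$ is perfect over $\Zh$. We also get an equivalence of lax monoidal functors
\begin{equation}\label{awayp}
E(M)\otimes_{\Zh}\A^p\simeq C(\chi M)\otimes_\A\A^p.
\end{equation}

\subsection{The $p$-adic realization}\label{padic}

Let $\mathbf D_{pst}$ be the bounded derived category of potentially semistable $\Q_p$-representations of $G_K$. Let $\mathbf D_{\varphi,N}$ be that of Fontaine's $(\varphi,N,G_K)$-modules. For $W\in\mathbf D_{pst}$, put
$$R\Gamma_{pst}(W)=R\Hom_{\mathbf D_{pst}}(\Q_p,W),\qquad R\Gamma_{\varphi,N}(W)=R\Hom_{\mathbf D_{\varphi,N}}(\one,D_{pst}W).$$
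Functoriality gives monoidal transformations
\begin{equation}\label{spanp}
R\Gamma(G_K,W)\longleftarrow R\Gamma_{pst}(W)\longrightarrow R\Gamma_{\varphi,N}(W).
\end{equation}

We use the following results of D\'eglise and Nizio\l{} \cite[2.6, Proposition 2.7, \S4]{DN}. With $D=D_{pst}(W)^{G_K}$, the complex $R\Gamma_{\varphi,N}(W)$ is the total complex of the square
\begin{equation}\label{square}
\begin{CD}D@>{\varphi-1}>>D\\@VNVV@VVNV\\D@>{p\varphi-1}>>D.\end{CD}
\end{equation}
With $t(W)=D_{dR}(W)/F^0$, there is a fiber sequence
\begin{equation}\label{tangent}
R\Gamma_{pst}(W)\to R\Gamma_{\varphi,N}(W)\to t(W).
\end{equation}
The $p$-adic \'etale realization lifts to an exact monoidal functor $r_p\colon\M(K)\to\mathbf D_{pst}$, so that $R\Gamma(G_K,r_pM)=E(M)\otimes_{\Zh}\Q_p$. The composite $D_{pst}\circ r_p$ is Beilinson's Hyodo--Kato realization. Finally, $R\Gamma_{pst}(r_ph(X)(n))=R\Gamma_{syn}(X,n)$.

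Let $\iota\colon\mathbf D_\varphi\to\mathbf D_{\varphi,N}$ be extension of scalars to $K_0^{nr}$, with $N=0$. Its right adjoint is $\iota^R(D)=\Fib(N\colon D^{G_K}\to D^{G_K}(-1))$. Let $\mathcal R$ be the category of compact rigid analytic motives over $K$ with rational coefficients. It receives two monoidal functors, the analytification $\An\colon\M(K)\to\mathcal R$ and the Monsky--Washnitzer functor $\xi\colon\M(k)\to\mathcal R$. We need three known results about them.

\begin{itemize}
\item[(R1)] As a thick subcategory, $\mathcal R$ is generated by the image of $\An$. It is also generated by the objects $\xi(P)\otimes\An\,h(K')$, with $P\in\M(k)$ and $K'/K$ finite. See \cite[\S2.5]{Ay} and \cite[\S3.7]{AGV}.
\item[(R2)] The functor $\xi$ has a right adjoint $\chi^{an}$, and the monoidal transformation $\xi i^*\to\An\,j^*$ induces an equivalence $\chi\simeq\chi^{an}\circ\An$. See \cite[\S3.8]{AGV}.
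\item[(R3)] There is an exact monoidal functor $\HK\colon\mathcal R\to\mathbf D_{\varphi,N}$, with monoidal equivalences $\HK\circ\xi\simeq\iota\circ\rho_p$ and $\HK\circ\An\simeq D_{pst}\circ r_p$.
\end{itemize}

Statement (R3) combines several sources. The functor $\HK$ is the realization attached to the overconvergent Hyodo--Kato cohomology of \cite[\S5]{CN}; see \cite[\S3]{BKV}, \cite[\S4]{BGV} and \cite[\S5.2]{Ca}. The first equivalence is the local-global compatibility of \cite{CN} for a smooth weak formal model, whose Hyodo--Kato complex is the rigid complex of the special fiber with $N=0$. The second is the comparison of algebraic and analytic Hyodo--Kato cohomology, compatible with $\varphi$, $N$ and $G_K$ \cite[Theorem 5.2]{Sh}.

To see that these are monoidal, note that the Hyodo--Kato complexes are presheaves of commutative algebras. The comparison maps are maps of such presheaves, as they are obtained by sheafification from pull-backs along morphisms of log special fibers and from the maps from log rigid to log crystalline cohomology. The K\"unneth formula holds by comparison with de Rham cohomology. So these presheaves are monoidal functors on smooth varieties, and the comparison maps are monoidal transformations. Both pass to motives by the universal property of \cite{Ro}.

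\begin{prop}\label{atp}
There is an equivalence $C(\chi M)_p\simeq R\Gamma_{\varphi,N}(r_pM)$ of lax monoidal functors of $M\in\M(K)$.
\end{prop}

\begin{proof}
The counit $\xi\chi^{an}\to\mathrm{id}$ and (R3) give, by adjunction, a monoidal transformation
$$\theta\colon\rho_p\chi^{an}\to\iota^R\HK.$$
It suffices to show that $\theta$ is an equivalence, for we may then compose with $\An$ and apply $R\Hom(\one,-)$. Both $\chi^{an}$ and $\iota^R$ satisfy the projection formula, because all objects involved are dualizable. By (R1), it is therefore enough to consider the algebra $\An\,h(K')$.

Let $k'$ be the residue field of $K'$, and put $K_0'=W(k')[1/p]$. Then $\chi h(K')=h(k')\oplus h(k')(-1)[-1]$. So the source and the target of $\theta$ both have cohomology $K'_0$ in degree $0$ and $K'_0(-1)$ in degree $1$, and none in other degrees. On $H^0$, the map $\theta$ is a $K_0$-algebra endomorphism of $K'_0$, hence an automorphism. On $H^1$ it is semilinear for this automorphism, so we only have to show that it is nonzero. The class $\{p\}\in\Hom(\one,\one(1)[1])$ gives an element of the source, twisted by $1$. Its image is the monodromy of the Kummer extension of $\Q_p$ by $\Q_p(1)$ defined by $p$. This is nonzero because $p$ is not a unit.
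\end{proof}

\subsection{Definition}\label{defsection}

For $M\in\M(K,\Z)$, put
$$\Sigma(M)=\big(E(M)\otimes_{\Zh}\A^p\big)\times R\Gamma_{pst}(r_pM).$$
From \eqref{awayp}, \eqref{spanp}, Proposition \ref{atp} and \eqref{spank}, we get a diagram of exact lax monoidal functors
\begin{equation}\label{zigzag}
E(M)_\A\longleftarrow\Sigma(M)\longrightarrow C(\chi M)\longleftarrow T(\chi M)\longrightarrow L(\chi M)_\A.
\end{equation}

The first two maps do not involve $e$, and we use them to choose it. Since $t(\Q_p)=0$ and $C(\one(-1))=0$, we have $\Sigma(\one)\simeq C(\chi\one)\simeq C(\one)$. The module $H^1\Sigma(\one)$ is thus free of rank one, and it is identified with the unramified characters in $H^1E(\one)_\A$. We let $e$ be the unramified character sending Frobenius to $1$.

\begin{defn}
For $M\in\M(K,\Z)$, let $F(M)$ be the gluing datum
$$F(M)=\big(E(M),\ \Sigma(M)\times_{C(\chi M)}T(\chi M),\ L(\chi M)\big).$$
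For $X$ separated of finite type over $K$, $n\in\Z$ and $A\in\FLCA$, set
$$R\Gamma_{ar}(X,A(n))=F(h(X)(n))(A),\qquad R\Gamma_{ar,c}(X,A(n))=F(h_c(X)(n))(A).$$
\end{defn}

These complexes lie in $\DF$. The functor $F$ is exact and lax monoidal, so they inherit products, localization sequences and Gysin maps from motives. Theorem \ref{main} a) follows from Lemma \ref{tensor} and from the formula $\D(A)=E\otimes_{\Zh}A$ for $A$ topological torsion.

\section{Duality theorems}

We now prove Theorem \ref{main} b) and Corollary \ref{corgroups}.

\subsection{Duality at $p$}

By \eqref{square} and \eqref{tangent}, the map $H^2_{pst}(\Q_p(1))\to H^2_{\varphi,N}(\Q_p(1))$ is an isomorphism of one-dimensional spaces. The class $e\cup\{\pi\}\in H^2_{pst}(\Q_p(1))$ has nonzero image in $H^2(G_K,\Q_p(1))$. So for $W=\Q_p(1)$, both maps in \eqref{spanp} are isomorphisms on the top cohomology $H^2$. The invariant map therefore defines a pairing of spans over $\Q_p$ between $W^*(1)[2]$ and $W$, for any $W$. The next lemma is a derived form of the orthogonality of $H^1_e$ and $H^1_g$ in \cite[Proposition 3.8]{BK}.

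\begin{lem}\label{dualp}
This pairing is perfect for every $W\in\mathbf D_{pst}$.
\end{lem}

\begin{proof}
We may assume that $W$ is a single representation. Put $W'=W^*(1)$. The pairing on $R\Gamma(G_K,-)$ is perfect by Tate duality. Inertia acts on $D_{pst}(W)$ through a finite quotient, so $D_{pst}(W)^{G_K}$ and $D_{pst}(W')^{G_K}$ are dual over $K_0$. After composing with $\mathrm{Tr}_{K_0/\Q_p}$, the product pairs opposite corners of the two squares \eqref{square} perfectly. Hence the pairing on $R\Gamma_{\varphi,N}$ is perfect.

It remains to show that $u$ is an equivalence in the following map of fiber sequences, which defines $G$:
$$\begin{CD}
t(W')[-1]@>>>R\Gamma_{pst}(W')@>>>R\Gamma_{\varphi,N}(W')\\
@VuVV@VVV@VVV\\
G@>>>R\Gamma(G_K,W')@>{\beta}>>R\Gamma_{pst}(W)^*[-2].
\end{CD}$$
For any potentially semistable representation, the map $H^i_{pst}\to H^i(G_K,-)$ is bijective for $i=0$ and injective for $i=1$. The map $H^i_{pst}\to H^i_{\varphi,N}$ is injective for $i=0$ and bijective for $i=2$, by \eqref{tangent}. It follows that the middle and right vertical maps are bijective on $H^0$. It also follows that $\beta$ is injective on $H^0$, surjective on $H^1$ and bijective on $H^2$. So $G$ is concentrated in degree $1$. Tate's Euler characteristic formula, together with \eqref{square} and \eqref{tangent}, gives
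$$\dim_{\Q_p}H^1(G)=[K:\Q_p]\dim W-\dim_{\Q_p}t(W)=\dim_{\Q_p}t(W').$$
Finally, consider the exact sequence
$$H^0_{pst}(W')\to H^0_{\varphi,N}(W')\to t(W')\to H^1_{pst}(W').$$
The vertical maps are bijective on its first two terms and injective on the last one. By the four lemma $H^1(u)$ is injective, hence bijective.
\end{proof}

\subsection{Pontryagin duality}

Put $\omega=\one(1)[2]\in\M(K,\Z)$. We have $\chi\omega\simeq\one(1)[2]\oplus\one[1]$, and the functors $C$, $T$ and $L$ kill the first summand. So they invert $\partial\colon\chi\omega\to\one[1]$. Hence, for $M=\omega$, the five complexes in \eqref{zigzag} lie in degrees $\le0$, and the four maps are isomorphisms on $H^0$.

These isomorphisms respect the class $e\cup\{\pi\}$. It is a basis of $H^0L(\chi\omega)$ over $\Q$. By local class field theory it has invariant $\pm1$ in $H^0E(\omega)=H^2(K,\Zh(1))$. Passing to $H^0$ and applying the invariant map thus defines a morphism of gluing data
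$$\mathrm{tr}\colon F(\omega)\to\one.$$

\begin{thm}\label{dualmot}
For every $M\in\M(K,\Z)$, the product followed by $\mathrm{tr}$ induces an equivalence $F(M^\vee\otimes\omega)\simeq F(M)^*$. Consequently, for every $A\in\DF$, it induces an equivalence
$$F(M^\vee\otimes\omega)(A^D)\xrightarrow{\ \sim\ }F(M)(A)^D.$$
\end{thm}

\begin{proof}
Put $M'=M^\vee\otimes\omega$. The map $E(M')\to E(M)^*$ is an equivalence modulo every prime, by local Tate duality. Since both sides are perfect over $\Zh$, it is an equivalence.

The product and the trace pair the whole diagram \eqref{zigzag} for $M'$ with that for $M$. On the left span $E_\A\leftarrow\Sigma\to C\chi$, this pairing is perfect. Indeed, over $\A^p$ both maps of the span are equivalences, and over $\Q_p$ we apply Lemma \ref{dualp}.

By Lemma \ref{dualchi}, we have $\chi M'\simeq(\chi M)^\vee[1]$. Under this equivalence, the pairing on the right span $C\chi\leftarrow T\chi\to(L\chi)_\A$ is that of Theorem \ref{dualk}, up to sign. So it is perfect as well. Lemma \ref{compose} now gives the first assertion, and Proposition \ref{topdual} gives the second.
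\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
Let $f\colon X\to\mathrm{Spec}(K)$ be smooth of pure dimension $d-1$. Then $f^!\omega=\one(d)[2d]$. The counit $h_c(X)(d)[2d]\to\omega$, followed by $\mathrm{tr}$, defines the trace map. The product and this counit give
$$h(X)(n)[2d]\simeq\big(h_c(X)(d-n)\big)^\vee\otimes\omega.$$
Apply Theorem \ref{dualmot} to $M=h_c(X)(d-n)$.
\end{proof}

\subsection{Local compactness of the cohomology groups}

From now on $X$ is smooth and proper of pure dimension $d-1$.

\begin{lem}\label{inT}
If $n\le0$, or $n\ge d$, or $d\le2$, then $\chi h(X)(n)\in\mathcal T$.
\end{lem}

\begin{proof}
Rationally, $h(X)$ is a summand of the motive of any smooth alteration of $X$. By \cite{dJ}, we may therefore assume that $X$ has a regular proper flat model $\X$. Localization and proper base change give a fiber sequence
\begin{equation}\label{loc}
h(\X_s)\to\chi h(X)\to Q,
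\end{equation}
where $Q[-1]$ is the motive of $\X$ with supports in $\X_s$. Stratify $\X_s$ by smooth subschemes $U$. By absolute purity, $Q$ is an iterated extension of shifts of the $h(U)(-r)$, where $r\ge1$ is the codimension of $U$ in $\X$.

By Section \ref{notmot}, $\chi h(X)(n)$ lies in the thick subcategory generated by the $h(Y)(m)$, with $Y$ smooth and projective, $\dim Y\le d-1$ and $m\le n$. Proposition \ref{tatecrit} settles the cases $n\le0$ and $d\le2$. The case $n\ge d$ follows, because by Lemma \ref{dualchi} the dual of $\chi h(X)(n)$ is a shift of $\chi h(X)(d-n)$.
\end{proof}

Put $M=h(X)(n)$ and suppose that $\chi M\in\mathcal T$. Then $L(\chi M)_\A\simeq C(\chi M)$, and
\begin{equation}\label{simple}
F(M)\simeq\big(E(M),\Sigma(M),L(\chi M)\big).
\end{equation}
By \eqref{values} and \eqref{tangent}, there is a fiber sequence
\begin{equation}\label{rational}
R\Gamma_{ar}(X,\Q(n))\to L(\chi M)\to t(r_pM)=R\Gamma_{dR}(X)/F^n,
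\end{equation}
whose middle term is discrete and whose last term has the $p$-adic topology.

\begin{prop}\label{lca}
Suppose that $\chi h(X)(n)\in\mathcal T$. Suppose also that $D_{cris}(W_j)^{\varphi=1}\to t(W_j)$ is zero for all $j$, where $W_j=H^j_{et}(X_{\bar K},\Q_p(n))$. Then all the $H^i_{ar}(X,\Z(n))$ are locally compact abelian groups.
\end{prop}

\begin{proof}
The second map of \eqref{rational} factors through $R\Gamma_{\varphi,N}(r_pM)$. Truncating $r_pM$, we see that on $H^j$ it factors through the map $H^0_{\varphi,N}(W_j)\to t(W_j)$, which is zero by assumption. So $H^i_{ar}(X,\Q(n))$ is an extension of a discrete group by a finite-dimensional $\Q_p$-vector space. Locally compact groups are stable under extensions in the left heart of $\mathbf D^b(\mathrm{LCA})$ \cite[Proposition 1.2.29]{Sn}, so this object is a locally compact group.

The groups $H^i_{ar}(X,\Q/\Z(n))$ are discrete. Hence the maps $H^i_{ar}(X,\Q(n))\to H^i_{ar}(X,\Q/\Z(n))$ are strict, with open kernel and discrete cokernel. The object $H^i_{ar}(X,\Z(n))$ is an extension of such a kernel by such a cokernel.
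\end{proof}

\begin{proof}[Proof of Corollary \ref{corgroups}]
The range of twists is stable under $n\mapsto d-n$. We check the hypotheses of Proposition \ref{lca} in this range. The first is Lemma \ref{inT}. For the second, if $n\le0$ then $t(W_j)=0$. If $n\ge d$, the Hodge slopes of $D_{pst}(W_j)$ are negative. By weak admissibility so are its Frobenius slopes, hence $D_{cris}(W_j)^{\varphi=1}=0$.

For $d=2$ and $n=1$, these two arguments cover $j=2$ and $j=0$. The representation $W_1$ is the rational Tate module of an abelian variety. Its exponential map $t(W_1)\to H^1(G_K,W_1)$ is injective \cite[Example 3.11]{BK} and kills the image of $D_{cris}(W_1)^{\varphi=1}$. So this image is zero.

If all cohomology objects of a complex $B\in\DF$ are locally compact groups, then $H^i(B^D)=H^{-i}(B)^D$ \cite[\S2.2]{GM}. The corollary now follows from Theorem \ref{main} b) with $A=\Z$.
\end{proof}

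\begin{rem}
For $X=\mathrm{Spec}(K)$ and $n=1$, Lemma \ref{dualp} gives $\Sigma\simeq E_\A$. Then $H^1_{ar}(X,\Z(1))$ consists of the elements of the profinite completion of $K^\times$ whose valuation lies in $\Q\cap\Zh=\Z$. So it is $K^\times$ with its usual topology. Similarly $H^2_{ar}(X,\Z(1))=\Z$.
\end{rem}

\section{Comparison with the conjectural picture}

It remains to recover the complexes of \cite{GM} and to prove Theorem \ref{thmtate}.

\subsection{The twists $0$ and $d$}

\begin{proof}[Proof of Theorem \ref{main} c)]
In both theories, the complex of twist $d$ is $(B\ot\R/\Z)^D[-2d]$, where $B$ is the complex of twist $0$. This follows from \cite[Theorem 1.2]{GM} on one side and from Theorem \ref{main} a), b) on the other. So we may assume $n=0$.

The complex $G$ of \cite[\S4.3]{GM} is discrete. It is the push-out of
$$R\Gamma_W(\X_s,\Z)\leftarrow R\Gamma_W(\X,\Z)\to R\Gamma_W(X,\Z).$$
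(For $d\le2$ it is defined with $eh$-cohomology of $\X_s$, which agrees with \'etale cohomology in this case.) The left map is an equivalence modulo every $m$, and the right map is a rational equivalence. Moreover $R\Gamma_W(\X_s,\Q)=R\Gamma_{et}(\X_s,\Q)\otimes(\Q\oplus\Q e)$ by \cite{Ge}. Put $E=E(h(X))$. Then $G$ is the fiber of
$$R\Gamma_{et}(\X_s,\Q)\otimes(\Q\oplus\Q e)\xrightarrow{\ b\ }E_\A\to E\otimes\Q/\Z.$$
Here $b$ commutes with multiplication by $e$, and it is induced by the maps
$$R\Gamma_{et}(\X_s,\Z/m)\simeq R\Gamma_{et}(\X,\Z/m)\to R\Gamma_{et}(X,\Z/m).$$

We describe our complex in the same way. The functor $L$ kills $h(Y)(m)$ for $Y$ smooth projective and $m<0$. So it kills the motive $Q$ of \eqref{loc}, and $L(\chi h(X))=L(h(\X_s))$. The natural map
$$R\Gamma_{et}(\X_s,\Q)\otimes L(\one)\to R\Gamma(k,h(\X_s))\otimes L(\one)\to L(h(\X_s))$$
is an equivalence. Indeed, this is clear for smooth proper schemes, and both sides satisfy descent for finite abstract blow-up squares. Such squares reduce a curve or a simple normal crossing scheme to smooth ones, as in \cite[\S3.1]{GM}. By Lemma \ref{inT} and the vanishing of $R\Gamma_{dR}(X)/F^0$, the last three maps of \eqref{zigzag} are equivalences for $M=h(X)$. Hence $R\Gamma_{ar}(X,\Z)$ has the same description as $G$, with $b$ replaced by the map $a$ deduced from \eqref{zigzag}.

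The map $a$ also commutes with multiplication by $e$, so it suffices to compare $a$ and $b$ on $R\Gamma_{et}(\X_s,\Q)$. There $a$ is induced by the realization of $h(\X_s)\to\chi h(X)$. Away from $p$ this is $b$, by the definition of \eqref{awayp}.

For the $p$-component, choose a simplicial $\X$-scheme $\X_\bullet$ whose generic fiber is an $h$-hypercovering of $X$, and whose terms are projective and strictly semistable over rings of integers of finite extensions of $K$. For each term, the algebraic and the analytic Hyodo--Kato complexes are both computed on the log special fiber, and this is how (R3) identifies them. On the cohomology of constant sheaves, the map $\xi h(\X_s)\to\An\,h(X)$ is pull-back along specialization. Therefore $a$ is the composite of three maps: pull-back to $\X_{\bullet,s}$, the unit $u$ from the constant sheaf to the log syntomic complex of weight $0$, and the period map of \cite{NN}. (The latter is the left map of \eqref{spanp}, by \cite[\S2]{DN}.)

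The unit and the period map are defined modulo $p^r$. On semistable pairs $(U,\bar U)$ over $\bar K$, consider the presheaves of algebras given by $R\Gamma_{et}(\bar U_s,\Z/p^r)$ and by log syntomic cohomology of weight $0$ modulo $p^r$. Let $\mathcal F_r$ and $\mathcal S_r$ be the associated $h$-sheaves. The unit $\Z/p^r\to\mathcal S_r$ is an equivalence by Beilinson's Poincar\'e lemma \cite{Be}, and the period map is induced by its inverse. The unit $\Z/p^r\to\mathcal F_r$ is an equivalence too. Indeed, $R\Gamma_{et}(\bar U_s,\Z/p^r)=R\Gamma_{et}(\bar U,\Z/p^r)$, and classes of positive degree are killed by finite surjections \cite[Theorem 1.1]{Bh}.

We thus have two unital maps $\mathcal F_r\to\Z/p^r$: the map $u$ followed by the period map, and restriction from $\bar U$ to $U$. Both are inverse to the unit of $\mathcal F_r$. So they agree, compatibly with $r$ and with the Galois action. Hence $a=b$.
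\end{proof}

\subsection{The role of Tate's conjecture}

\begin{proof}[Proof of Theorem \ref{thmtate}]
Put $M=h(X)(n)$. By Lemma \ref{tensor}, the maps in \eqref{cl} and \eqref{cp} are the components at $\ell$ and at $p$ of the projection
$$\Sigma(M)\times_{C(\chi M)}T(\chi M)\to\Sigma(M).$$
If $\chi M\in\mathcal T$, this projection is an equivalence. In that case \eqref{simple} and \eqref{values} show that both sides of \eqref{cr} equal $\dim_\Q H^iL(\chi M)$. The first assertion therefore follows from Lemma \ref{inT}. If Tate's conjecture holds over $k$, then $\mathcal T=\M(k)$ by Proposition \ref{tatecrit}, and the three statements hold for all $X$ and $n$.

Conversely, suppose that \eqref{cl} holds for one prime $\ell\ne p$, all smooth projective $X$ and all $n$. Then $T(P)_\ell\to C(P)_\ell$ is an equivalence for every $P$ in the thick subcategory generated by the image of $\chi$. By (R1) and (R2), this subcategory contains $\chi^{an}\xi P=P\otimes\chi\one$ for every $P\in\M(k)$, and hence its summand $P$. By Theorem \ref{dualk}, the map $T(P)_\ell\to L(P)\otimes\Q_\ell$ is then also an equivalence for every $P$. Proposition \ref{tatecrit} gives Tate's conjecture.
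\end{proof}

\begin{rem}
Assume Tate's conjecture and Parshin's conjecture over $k$, and that rational and numerical equivalence agree with $\Q$-coefficients. Then $R\Gamma(k,P)\simeq\Num(P)$ for $P\in\mathcal H$. So $L(P)=R\Gamma(k,P)\otimes(\Q\oplus\Q e)$ is rational Weil-\'etale motivic cohomology, for all $P\in\M(k)$. By \eqref{rational}, $R\Gamma_{ar}(X,\Q(n))$ is then the fiber of a map from the Weil-\'etale cohomology of $i^*j_*h(X)(n)$ to $R\Gamma(X,\Omega^{<n}_{X/K})$. This is the shape predicted for the generic fiber by \cite[\S6]{GM}.
\end{rem}

\end{document}
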